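\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{proposition}[thm]{Proposition}
\newcommand{\Z}{\mathbb Z}
\newcommand{\F}{\mathbb F}
\newcommand{\I}{\mathcal I}
\newcommand{\Ch}{\operatorname{Ch}}
\title{Renaming with $2n-3$ names}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In the \emph{renaming} problem, up to $n$ asynchronous processes communicate through read/write registers and must choose distinct names from $\{1,\ldots,M\}$. No process may wait for another. It is known that $2n-1$ names always suffice, and that $2n-2$ suffice exactly when $n$ is not a prime power. We settle the next case for every $n$. A protocol with $2n-3$ names exists if and only if $n$ is not of the form $q$, $q+1$, $q+2$ or $q+3$ with $q$ a prime power, and is not a sum of two distinct powers of one prime. The least such $n$ is $57$. As a consequence we find the optimal number of names for all $n\le 77$, and show that it equals $2n-3$ for infinitely many $n$. The proofs in both directions start from a signed count of the executions of a protocol.
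\end{abstract}

\section{Introduction}

How many names does a group of processes need in order to tell its members apart, if none of them may wait for another? The question goes back to Attiya, Bar-Noy, Dolev, Peleg and Reischuk~\cite{ABDPR}.

In the {\em renaming} problem each process has a distinct identifier in $[N]$, and at most $n$ processes participate. They communicate by reading and writing shared registers. An adversarial scheduler decides who moves when, and may stop any process forever. Every process that keeps moving must eventually choose a name in $[M]$, and no two may choose the same name. Let $R(n)$ be the least $M$ for which there is such a {\em wait-free} protocol for every $N$.

The classical protocol~\cite{ABDPR,BG93} gives $R(n)\le 2n-1$. It is {\em adaptive}: $k$ participants use only the names $1,\ldots,2k-1$. This bound was long thought to be tight for all $n$, until Casta\~neda and Rajsbaum~\cite{CR1,CR2} proved that $R(n)\le 2n-2$ exactly when $n$ is not a prime power. That left the question of when their bound is itself optimal. Attiya, Casta\~neda, Herlihy and Paz~\cite{ACHP} showed that it is optimal if $n-1$ is a prime power, and Attiya and Paz~\cite{AP} derived a general lower bound from the distribution of primes. These results do not determine $R(15)$.

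Our first theorem answers the question. Call $n\ge2$ {\em rigid} if $n\in\{q,q+1,q+2,q+3\}$ for some prime power $q$, or if $n=p^a+p^b$ for a prime $p$ and some $a>b\ge0$.

\begin{thm}\label{main}
There is a wait-free renaming protocol for $n$ processes with $2n-3$ names if and only if $n$ is not rigid.
\end{thm}

Thus $R(n)=2n-2$ precisely for the rigid numbers that are not prime powers. In many cases the new protocol is optimal.

\begin{thm}\label{exact}
Suppose that $n$ is not rigid. Then $R(n)=2n-3$ in each of the following cases:
\begin{itemize}
\item $n-1$ is rigid;
\item $n$ is twice a prime power;
\item $n$ is a sum of three distinct powers of one prime.
\end{itemize}
In particular, $R(n)=2n-3$ for infinitely many $n$.
\end{thm}

The only non-rigid numbers up to $77$ are $57$, $58$ and $77$. Theorem~\ref{exact} covers all three, so $R(n)$ is now known for every $n\le77$. We do not obtain a formula valid for all $n$. Our construction is also existential, and gives no useful bound on the running time.

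We end this introduction with some remarks on the method and its sources. A related problem is the musical chairs game of Afek, Babichenko, Feige, Gafni, Linial and Sudakov~\cite{MC}. In that game the scheduler picks the starting positions, and $2n-1$ chairs are necessary for every $n$. The proof arranges the reachable configurations into a pseudomanifold and counts its facets, as in Sperner's lemma. Another idea of that paper is that the scheduler can trade a player for a chair by keeping the player still. Our counts have analogues of both ideas. We count facets with signs, and we count them separately around each vertex, that is, with one process kept still.

Signed counts of executions were used for renaming in~\cite{AP}, and in the language of chain maps in~\cite{CHR}. The global count does not decide the problem: for $n=15$ it allows $27$ names, and yet $28$ are needed. The counts around individual vertices supply what is missing. For $n=q+3$ they force a certain complex to be nonpositively curved, which contradicts its symmetry. For non-rigid $n$ we show that suitable counts exist and can be turned into a protocol. We build the counts one prime at a time, as \"Ozaydin~\cite{Oz} did for equivariant maps.

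The usual variations in the definition do not affect $R(n)$. A protocol for $N=M+1$ handles every larger $N$ by iteration, since identifiers above $M+1$ can simply decrease by one in each iteration. Running the classical protocol first makes any protocol comparison-based.

\section{A simplified model: signed executions}

We may assume that a protocol consists of $\rho$ rounds of {\em iterated immediate snapshot}~\cite{BG97,HS}. An execution on a set $I$ of participants is then a sequence of $\rho$ ordered partitions of $I$. In each round a process learns the states of the processes in its own block and in earlier blocks. Its final state is its {\em view}. The {\em carrier} of a view is the set of identifiers that occur in it.

Let $\I$ be the complex whose faces $\Delta^I$ are the sets $I\subseteq[N]$ with $|I|\le n$. The views are the vertices of the iterated chromatic subdivision $\Ch^\rho\I$, and the executions on $I$ are the facets of $\Ch^\rho\Delta^I$. A protocol assigns names to the views so that adjacent views get different names.

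A {\em design} of degree $n$ is a family of integer-valued functions $c_I$, for $|I|\le n$, on the injections $h:I\to[M]$, such that
\begin{equation}\label{marg}
\sum_{h:\ h|_{I\setminus j}=g}c_I(h)=c_{I\setminus j}(g)
\end{equation}
for all $j\in I$ and all $g$. The term comes from proof complexity~\cite{Buss}. The number $c_\emptyset$ is the {\em mass}.

Let $v=(i,a)$, where $i$ is an identifier and $a$ is a name. A {\em design at $v$} is a family $b_I$, for $I\ni i$ and $|I|\le n$, of functions on the injections with $h(i)=a$, which satisfies (\ref{marg}) for all $j\neq i$. This is the same thing as a design of degree $n-1$ on the other identifiers and the other names. It is {\em based at $J$} if $b_I=0$ whenever $I\not\supseteq J$. Every design $c$ restricts to a design $c^v$ at $v$.

\begin{lemma}\label{count}
A protocol yields a design $c$ of mass $1$. Each view $x$ of a process $i$, with name $a$, yields a design $b^x$ at $v=(i,a)$ that is based at the carrier of $x$. The design $c^v$ is the sum of these $b^x$.
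\end{lemma}

\begin{proof}
The sign of an execution on $I$ is the product over its rounds of $(-1)^{|I|-k}$, where $k$ is the number of blocks. Let $c_I(h)$ be the sum of the signs of the executions on $I$ with outcome $h$. Define $b^x_I(h)$ in the same way, counting only the executions that contain $x$.

Fix $j\in I$. The executions in which $j$ is alone in the last block of every round correspond to the executions on $I\setminus j$, with the same signs. In any other execution, take the last round in which $j$ is not alone in the last block. If $j$ shares its block, split it off in front of that block. Otherwise merge it with the next block. This is an involution (the flip of~\cite{Koz}) that reverses the sign and changes only the view of $j$. Equation (\ref{marg}) follows, for $c$ and for $b^x$.
\end{proof}

Trading a process for a name takes the following form.

\begin{lemma}\label{trade}
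$R(n)\ge R(n-1)+1$.
\end{lemma}

\begin{proof}
Let a fixed process run alone until it chooses a name. From that state the others solve the problem for $n-1$ participants without this name.
\end{proof}

\section{A protocol with $2n-3$ names}

In this section $n$ is not rigid, and $M=2n-3$. In particular $n\ge57$.

\subsection{Preliminaries}

The {\em chessboard complex} $C_{k,L}$ has the partial injections from $[k]$ to $[L]$ as its faces. By a theorem of Bj\"orner, Lov\'asz, Vre\'cica and \v Zivaljevi\'c~\cite{BLVZ},
\begin{equation}\label{conn}
C_{k,L}\ \text{ is $(\nu-2)$-connected, where }\ \nu=\min\{k,L,\lfloor (k+L+1)/3\rfloor\}.
\end{equation}
Let $O_I$ be the chessboard complex on $I\times[M]$, and let $O$ be the union of the $O_I$ with $|I|\le n$. Orient $\Delta^I$ and the facets of $O_I$ by the order of the identifiers. Then (\ref{marg}) says that $\partial c_I=\sum_j\pm c_{I\setminus j}$. A design that is given on the proper subsets of $I$ therefore extends to $I$ exactly when this cycle bounds in $O_I$. For designs at $v$ the same holds in the link of $v$.

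We call a design $c$ {\em local} if for every $v=(i,a)$ we can write
\[
c^v=\sum_{J\ni i}b^{v,J},
\]
where $b^{v,J}$ is a design at $v$ based at $J$, and $b^{v,\{i\}}=0$ unless $a=1$. By Lemma~\ref{count}, a protocol in which every process that runs alone takes name $1$ has a local design. The ``if'' part of Theorem~\ref{main} follows from the next three propositions.

\begin{proposition}\label{local}
There is a local design of degree $n$ and mass $1$.
\end{proposition}

\begin{proposition}\label{map}
There is a continuous map $f:\I\to O$, with $f(\Delta^I)\subseteq O_I$ for all $I$, that sends only finitely many points to vertices of $O$.
\end{proposition}

\begin{proposition}\label{prot}
Every such map yields a protocol with $M$ names.
\end{proposition}

\subsection{A local design}\label{sec:local}

Local designs form a group under addition. So for Proposition~\ref{local} it is enough to find, for each prime $p$, a local design whose mass is prime to $p$. We begin with processes that have already been split into three teams.

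\begin{lemma}\label{teams}
Let $n=n_1+n_2+n_3$, with $n_1\ge1$ and $n_2,n_3\ge2$. There is a local design of mass $n!/(n_1!\,n_2!\,n_3!)$.
\end{lemma}

\begin{proof}
Suppose first that every process has a label $g\in\{1,2,3\}$, and that at most $n_g$ participants have label $g$. Split $[M]$ into ordered blocks $B_g$ of sizes $2n_g-1$, with name $1$ last in $B_1$.

Each process announces itself and takes a snapshot. A process that sees nobody else is the {\em candidate}; there is at most one. The others run the adaptive protocol in the block of their label and keep the names they get, with one exception. A process that gets name $1$ becomes the {\em claimant}. The candidate and the claimant each raise a flag, showing their label, and then read the other's flag. One that finds no flag takes name $1$, and at most one of them does so.

Suppose that one of them does find a flag. The claimant exists only if $n_1$ processes compete in $B_1$, so the candidate has a label $g\ne1$. At most $n_g-1$ processes compete in $B_g$, and so the last two names of $B_g$ are free. We reserve one of them for the candidate and the other for the claimant. This is a correct protocol, and a process that runs alone takes name $1$.

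For a labeling $\ell$ of $I$, let $c^\ell_I$ be the signed count of Lemma~\ref{count} for this protocol. Let $w(\ell)$ be the number of extensions of $\ell$ to a fixed set of $n$ elements in which each label $g$ occurs exactly $n_g$ times. Put $c_I=\sum_\ell w(\ell)c^\ell_I$. Summing $w(\ell)$ over the label of $j$ gives $w(\ell|_{I\setminus j})$. Hence $c$ is a design, and it has the stated mass. Define $b^{v,J}$ by the same average, counting only the executions in which $v$ comes from a view with carrier $J$. These designs show that $c$ is local.
\end{proof}

Write $n$ as a sum of powers of $p$ according to its digits in base $p$. Suppose that there are at least three terms. We can then group them into three sums with $n_2,n_3\ge2$:
\begin{itemize}
\item If two terms exceed $1$, put one of them in $n_2$ and the other in $n_3$.
\item If exactly one term $q$ exceeds $1$, then $n-q\ge4$, and we take $(1,q,n-q-1)$.
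\item If no term exceeds $1$, we take $(1,2,n-3)$.
\end{itemize}
Adding $n_1,n_2,n_3$ in base $p$ involves no carries, so the mass in Lemma~\ref{teams} is prime to $p$. Since $n$ is not rigid, the only remaining case is $n=2q$, where $q>1$ is a power of the odd prime $p$.

\subsection{Twice a prime power}

Put $k=n-2=2q-2$, so that $M=2k+1$. Let $\Gamma\cong S_{2k}$ be the group of permutations of the names that fix name $1$. It acts on
\[
H=\tilde H_k(C_{k+2,M})\qquad\text{and}\qquad H'=\bigoplus_{a\in[M]}\tilde H_{k-1}(C_{k+1,[M]\setminus a}).
\]

\begin{lemma}\label{phi}
Some $\varphi\in\Z[\Gamma]$, whose sum of coefficients is prime to $p$, annihilates $H$ and $H'$.
\end{lemma}

Assume this for now. The adaptive protocol for $n-1$ processes uses $M$ names. It gives a design $c$ of degree $n-1$, with pieces $b^{v,J}$. For a set $I$ of size $n$, the obstruction to extending $c$ to $I$ lies in $H$. For $i\in J\subset I$, the obstruction to extending the family $(b^{(i,a),J})_a$ lies in $H'$. After we apply $\varphi$, all these obstructions vanish. So $\varphi c$ and its pieces extend to degree $n$, where we extend a piece by zero if $I\not\supseteq J$.

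The difference between $(\varphi c)^v$ and the sum of the extended pieces vanishes on sets of size less than $n$. It is therefore a sum of designs based at sets of size $n$. As $\Gamma$ fixes name $1$, the extended design is local, and its mass is prime to $p$. This proves Proposition~\ref{local}.

The proof of Lemma~\ref{phi} needs two facts about the Specht modules $S^\mu$. Let $Q(m,L)$ be the group of top-dimensional cycles of $C_{m,L}$, modulo those generated by the cycles that avoid some name.

\begin{lemma}\label{bitab}
The module $Q(k,2k)$ is a quotient of a lattice in a sum of copies of $S^{(k,k)}$. The module $Q(k+1,2k+1)$ is a quotient of a lattice in a sum of copies of $S^{(k,k,1)}$.
\end{lemma}

\begin{proof}
Let $(m,L)$ be either pair, so that $L-m=k$. Take a matrix of variables $x_{r,j}$ with $0\le r\le m$ and $j\in[L]$. Encode an injection $h$ by the monomial $\prod_i x_{i,h(i)}\prod_{j\notin\operatorname{im}h}x_{0,j}$. A chain is a cycle exactly when, for every $i\geq1$, it is killed by substituting row $0$ for row $i$.

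We use the standard basis theorem~\cite{DEP}. A {\em standard bitableau} is a product of minors, of weakly decreasing sizes $\lambda_1\ge\lambda_2\ge\cdots$, whose row sets form the columns of a semistandard tableau, and whose column sets do so too. The standard bitableaux form a $\Z$-basis of the polynomial ring. Restrict to polynomials in which each matrix column occurs once. Then the span $P_{\ge\lambda}$ of the basis elements whose sizes dominate $\lambda$ is $S_L$-stable, and $P_{\ge\lambda}/P_{>\lambda}$ is a lattice in a sum of copies of $S^{\lambda'}$, where $\lambda'$ is the conjugate partition.

In our basis elements, row $0$ occurs in exactly the first $k$ minors. Those with no further minors are cycles, and we claim that they span all cycles. Suppose that a cycle involves other basis elements. Let $i$ be the least row that occurs in the $(k+1)$st minor of any of them, and substitute row $0$ for row $i$. The terms with row $i$ among the first $k$ minors vanish. In all other terms $i$ is the first row of the $(k+1)$st minor, so they become distinct standard bitableaux. The result is not zero, a contradiction.

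Let $\lambda$ be $(2^k)$ or $(3,2^{k-1})$, according to $L$. Every other partition of $L$ into $k$ parts dominates $\lambda$ and has a part equal to $1$. The corresponding minor is some $x_{0,j}$, so that cycle avoids the name $j$. Hence $Q(m,L)$ is a quotient of a sublattice of $P_{\ge\lambda}/P_{>\lambda}$.
\end{proof}

\begin{lemma}\label{tilt}
Modulo $p$, none of $S^{(k,k)}$, $S^{(k+1,k-1)}$ and $S^{(k,k-1,1)}$ has a trivial composition factor.
\end{lemma}

\begin{proof}
We use the following facts about tilting modules in characteristic $p$; see \cite{Don,Erd}, \cite[II.E]{Jan}, and \cite{TW} for this form of (ii).
\begin{enumerate}
\item[(i)] If $\mu$ is a partition of $L$ with at most $d$ parts, the multiplicity of the trivial module in $S^\mu$ equals that of the Weyl factor $\mu$ in the indecomposable tilting $GL_d$-module $T(L)$.
\item[(ii)] If $c+1=a_jp^j+\cdots+a_0$ in base $p$, with $a_j\ne0$, the Weyl factors of the $SL_2$-module $T(c)$ have the highest weights $w-1$, where $w=a_jp^j\pm\cdots\pm a_0$.
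\item[(iii)] Tilting modules restrict to tilting modules of Levi subgroups. There is no nonzero map between tilting modules that have no common Weyl factor.
\item[(iv)] If $T$ is tilting and some composite $\Delta(\mu)\to T\to\nabla(\mu)$ is nonzero, then $T(\mu)$ is a summand of $T$. Here $\Delta(\mu)$ and $\nabla(\mu)$ are the Weyl module and its dual counterpart. (Lift the two maps to $T(\mu)\to T\to T(\mu)$; the composite is nonzero on the highest weight, hence invertible.)
\end{enumerate}

Take $L=2k$, so that $L+1=3q+(q-3)$. By (ii), all Weyl factors of the $SL_2$-module $T(L)$ have highest weight at least $2q+2$. By (i), this disposes of the two partitions with two parts.

Now let $T$ be the $GL_3$-module $T(L)$. Let $T_j$ be the sum of its weight spaces with third coordinate $j$. These are tilting $SL_2$-modules, and $T_0$ has the Weyl factors just described. Suppose that $(k,k-1,1)$ is a Weyl factor of $T$. Then some summand $Y=T(c)$ of $T_1$ has a Weyl factor of highest weight $1$. Here $c+1\le4q-4$. If $c+1\ge2q$, then every $w$ in (ii) exceeds $q\ge3$. Hence $c+1<2q$.

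Let $V$ be the natural $SL_2$-module. The Weyl factors of $V\otimes T_0$ have highest weights at least $2q+1$. By (iii) there are no nonzero maps between $Y$ and $V\otimes T_0$, in either direction. The root operators that join $T_1$ and $T_0$ are given by maps $T_1\to V\otimes T_0\to T_1$. So the raising operators into $T_0$ kill $Y$, and the lowering operators from $T_0$ have zero component in $Y$.

The highest weight vector of $Y$, of weight $\mu$ say, thus defines a map $\Delta(\mu)\to T$. The dual functional defines a map $T\to\nabla(\mu)$, and the composite is nonzero. By (iv), $T(\mu)$ is a summand of $T$. This is impossible, because $T$ is indecomposable and $\mu_3=1$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{phi}]
The complex $C_{m+1,L}$ is obtained from $C_{m,L}$ by attaching a cone over each $C_{m,[L]\setminus a}$. This gives an exact sequence of $S_L$-modules (compare~\cite{SW}):
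\[
0\to Q(m,L)\to\tilde H_{m-1}(C_{m+1,L})\to\bigoplus_a\tilde H_{m-2}(C_{m,[L]\setminus a}).
\]
For $(m,L)=(k,2k)$ the last term is zero by (\ref{conn}). So $H'$ is induced from $Q(k,2k)$. For $(m,L)=(k+1,M)$ the sequence reads $0\to Q(k+1,M)\to H\to H'$.

By Lemma~\ref{bitab} and the branching rule, $H\oplus H'$ is built from subquotients of $\Gamma$-lattices that involve only the three modules of Lemma~\ref{tilt}. It therefore has no subquotient isomorphic to the trivial module $\F_p$. Let $\mathfrak a$ be its annihilator. The module $\Z[\Gamma]/\mathfrak a$ embeds in a finite power of $H\oplus H'$, so it has no trivial quotient $\F_p$. This means that some element of $\mathfrak a$ has coefficient sum prime to $p$.
\end{proof}

\subsection{From a design to a map}

The next lemma is where we use that $n-2$ and $n-3$ are not prime powers.

\begin{lemma}\label{extend}
Let $v=(i,a)$, and let $J\ni i$ have size $2$ or $3$. Every top-dimensional cycle $z$ of the link of $v$ in $O_J$ equals $b_J$ for some design $b$ at $v$ based at $J$.
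\end{lemma}

\begin{proof}
Put $j=|J|-1$. It suffices to treat cycles that use $2j$ names: differences of two vertices if $j=1$, and $4$-cycles if $j=2$. To see that $4$-cycles generate, note that any three vertices on one side of this bipartite graph have a common neighbor. So a longer cycle can be shortened modulo $4$-cycles.

Let $m=n-1-j$. The number of names other than $a$ that $z$ does not use is $2m-2$. By~\cite{CR2} and Lemma~\ref{count}, there is a design $c'$ of degree $m$ and mass $1$ on those names. For $I\supseteq J$ let $b_I$ be the product of $z$ and $c'_{I\setminus J}$, and let $b_I=0$ otherwise.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{map}]
Let $c$ be a local design of mass $1$, with pieces $b^{v,J}$. Pass to the barycentric subdivision of $O$. Let $\Lambda^v$ be the link in it of an original vertex $v$. Let $O^\circ$ be the subcomplex spanned by the barycenters of the simplices with at least two vertices. Then $O$ is $O^\circ$ with a cone attached over each $\Lambda^v$. A subscript $I$ denotes intersection with $O_I$.

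For $|I|=k$, the complexes $\Lambda^v_I$ and $O^\circ_I$ have dimension $k-2$. If $k<n$, then (\ref{conn}) shows that $O_I$ is $(k-2)$-connected and that $\Lambda^v_I$ is $(k-3)$-connected. Hence the pair $(O_I,O_I^\circ)$ is $(k-2)$-connected, and $O^\circ_I$ is $(k-3)$-connected. For $k=n$ each of these four numbers drops by one.

The map $f$ will have finitely many {\em special points}. A special point $x$ lies in the interior of a face $\Delta^J$, and is sent to a vertex $v=(i,a)$ with $i\in J$. Around $x$ we choose a small ball $U_x$ in $\I$, disjoint from the earlier balls, with boundary $S_x$. On $U_x$ the map $f$ is the cone over a map $g_x:S_x\to\Lambda^v$ that sends each $S_x\cap\Delta^I$ into $\Lambda_I^v$. Outside the balls, $f$ takes values in $O^\circ$.

The {\em degree} of $x$ on $I$ assigns to each facet $h\ni v$ of $O_I$ the degree of $f|_{U_x\cap\Delta^I}$ over the points of $h$ close to $v$. We say that $x$ {\em realizes} a design $b$ at $v$ if its degree on $I$ is $b_I$ whenever $2\le|I|<n$.

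\medskip\noindent{\bf Claim.} {\em Let $b$ be based at $J$. Suppose that $g_x$ is defined, with the degrees prescribed by $b$, on $\Delta^J$ and on all edges of $\I$ that contain $J$. Then $g_x$ extends to $S_x$ so that $x$ realizes $b$.}

\smallskip
We extend over the faces $\Delta^I$ with $I\supsetneq J$ and $|I|\ge3$, in order of size. The set $S_x\cap\Delta^I$ is a ball of dimension $|I|-2$. Its boundary is already mapped, and represents the cycle $\partial b_I$. For $|I|<n$ this map extends by connectivity. The degree of the extension differs from $b_I$ by a top-dimensional cycle. That cycle is represented by a sphere, by the Hurewicz theorem, and we add this sphere to correct the degree. For $|I|=n$ the boundary is null-homologous in the $(n-4)$-connected complex $\Lambda^v_I$, so it is null-homotopic. This proves the claim.

\medskip
We now define $f$ face by face. Inside each $\Delta^J$ with $|J|<n$ we place special points, so that the designs realized by those sent to $v$ add up to $b^{v,J}$. It follows that, for $|I|<n$, the degrees on $I$ of all special points sent to $v$ add up to $c^v_I$. In particular, the degree of $f$ on $\Delta^I$ is $c_I$. Each ball $U_x$ is filled in by the claim as soon as $x$ is placed.

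{\bf Vertices.} The vertex $i$ is special, and goes to $v=(i,1)$. The design $b^{v,\{i\}}$ has mass $1$. For each $j\neq i$, use Lemma~\ref{extend} to transfer a design based at $\{i,j\}$ from $b^{v,\{i\}}$ to $b^{v,\{i,j\}}$. In this way we arrange that $b^{v,\{i\}}_{\{i,j\}}$ is the single edge in which $j$ has name $2$. This prescribes $g_x$ on the edges, and the claim applies.

{\bf Edges.} For $I=\{i,j\}$, the graph $O_I$ is connected and $c_I$ is a chain from $(i,1)$ to $(j,1)$. Choose a walk that represents $c_I$, begins and ends with the two prescribed edges, and visits every vertex at some inner step. This defines $f$ on $\Delta^I$, and the inner steps are the special points. Their degrees are cycles, and those at $v$ add up to $b^{v,I}_I$. Give each of them a design from Lemma~\ref{extend}. The difference between $b^{v,I}$ and the sum of these designs is based at $I$ and vanishes on $I$. We add it to the design of one of the points sent to $v$.

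{\bf Faces with $3\le k=|I|<n$.} For each vertex $v$ of $O_I$, place one special point that realizes $b^{v,I}$. This is possible because $b^{v,I}_I$ is a top-dimensional cycle of $\Lambda^v_I$, and so is represented by a sphere. Let $D$ be what remains of $\Delta^I$ after all the balls are removed. We must extend $f:\partial D\to O^\circ_I$ over $D$.

We first show that $f(\partial D)$ is null-homologous. Since $O^\circ_I$ has dimension $k-2$, it suffices to find the degree over each top simplex. Such a simplex $\tau$ is a flag that starts with an edge $\{v,v'\}$ and ends with a facet $h$. It lies in $\Lambda^v$ and $\Lambda^{v'}$, and in no other link. The part of $\partial D$ in $\partial\Delta^I$ maps to a complex of smaller dimension, and contributes nothing. The points sent to $v$ contribute $\pm c_I(h)$, and so do the points sent to $v'$. The two signs are opposite, because $v*\tau$ and $v'*\tau$ lie on opposite sides of $\tau$ in $h$. So the degree is zero.

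For $k\ge4$ the extension now exists by the Hurewicz theorem. For $k=3$ the obstruction lies in the commutator subgroup of $\pi_1(O^\circ_I)$. Since $O_I$ is simply connected, $\pi_1(O^\circ_I)$ is normally generated by the loops $\lambda$ in the links $\Lambda^v_I$. Its commutator subgroup is therefore normally generated by the elements $g\lambda g^{-1}\lambda^{-1}$. We remove each such factor from the obstruction by adding two special points, with loops $\lambda$ and $\lambda^{-1}$. By Lemma~\ref{extend} they can realize designs $b$ and $-b$ based at $I$, so the sum at $v$ does not change.

{\bf Faces with $|I|=n$.} The restriction of $f$ to $\partial\Delta^I$ represents the cycle $\partial c_I$. It is null-homotopic in $O_I$, as $O_I$ is $(n-3)$-connected. Let $D$ be $\Delta^I$ with the existing balls removed. Then the class of $f|_{\partial D}$ in $\pi_{n-2}(O_I^\circ)$ comes from $\pi_{n-1}(O_I,O_I^\circ)$. By homotopy excision~\cite[Proposition 4.28]{Hat} and the Freudenthal theorem, which apply since $n\ge6$,
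\[
\pi_{n-1}(O_I,O_I^\circ)\cong\pi_{n-1}\Big(\bigvee_v\Sigma\Lambda^v_I\Big)\cong\bigoplus_v\pi_{n-2}(\Lambda^v_I).
\]
So this class is a sum of classes of spheres in the links. We place one special point for each of these spheres, and extend $f$ over the rest of $D$ with values in $O^\circ_I$. The new points lie in no larger face, so nothing more is required of them.
\end{proof}

\subsection{From a map to a protocol}

\begin{proof}[Proof of Proposition~\ref{prot}]
Call the points sent to vertices special. Suppose that $x$ lies in the interior of $\Delta^J$ and $f(x)=(i,a)$. Then $i\in J$, and the views of process $i$ become dense in $\Delta^J$ as $\rho$ grows. After composing $f$ with a homeomorphism that preserves all faces, we may assume that every such $x$ is a view of process $i$ in $\Ch^\rho\I$. Increasing $\rho$, we may also assume that $f$ maps the closed star of $x$ into the open star of $f(x)$ in the barycentric subdivision of $O$. In particular, no two special views are adjacent.

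The protocol has three phases. In the first, the processes run $\rho$ rounds. A process whose view is a special point $x$, with $f(x)=(i,a)$, takes the name $a$ and stops.

The other views span a subcomplex $K$ whose image contains no vertex of $O$. This image is covered by the open stars of the barycenters of the simplices $\sigma$ with $|\sigma|\ge2$. In the second phase the remaining processes run more rounds, so many that $f$ maps the closed star of each new view $y$ into one of these open stars, say that of $\sigma(y)$. The simplices $\sigma(y)$ obtained in one execution have three properties:
\begin{itemize}
\item They form a chain under inclusion.
\item They involve only identifiers of participants.
\item If a process stopped at a special view $x$, they all contain $f(x)$.
\end{itemize}

The third phase is the classical snapshot protocol (see~\cite{AW}), with some names reserved. Each process writes $\sigma(y)$, and then repeats the following step. It takes a snapshot. If it has a proposal that no other process shares, it takes that name and stops. Otherwise, let $\sigma$ be the least simplex in the snapshot. If $(i,a)\in\sigma$, process $i$ proposes $a$. A process outside $\sigma$ proposes the $r$th smallest name that is neither in $\sigma$ nor proposed by another process. Here $r$ is the rank of its identifier among the processes outside $\sigma$ that appear in the snapshot.

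The least simplex can only shrink with time. Hence a process in the current $\sigma$ has proposed no name but its own, and nobody else has proposed that name. At most $n-|\sigma|$ participants are outside $\sigma$. So every name that they propose is at most
\[
|\sigma|+(n-|\sigma|-1)+(n-|\sigma|)\le2n-3.
\]
Two processes cannot take the same name in this phase, since the later of their two final snapshots would show the conflict. Nor does anyone propose a name taken in the first phase.

Suppose that some processes run forever. Eventually $\sigma$, the ranks, and the proposals of all other processes stop changing. The processes that run forever are then outside $\sigma$. List the names that are neither in $\sigma$ nor among the fixed proposals, and let $r$ be the least rank of a process that runs forever. Eventually all the others propose only names beyond the $r$th on this list. The process of rank $r$ then proposes the $r$th name and takes it, a contradiction.
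\end{proof}

\section{Impossibility results}

In this section we prove the ``only if'' part of Theorem~\ref{main}, and then Theorem~\ref{exact}. We fix a prime $p$, reduce all designs modulo $p$, and take $N$ as large as we need.

\subsection{A few words on polynomials}

Give each identifier $i$ a variable $z_i$, and each name $a$ a variable $u_a$. A design $c$ defines a linear map $E$ on the multilinear polynomials in $z$ of degree at most $n$:
\[
E\Big(\prod_{i\in I}z_i\Big)=\sum_hc_I(h)\prod_{i\in I}u_{h(i)}.
\]
It preserves degrees and multilinearity. By (\ref{marg}), on any polynomial in the variables of $I$ it is the $c_I$-weighted sum of the substitutions $z_i\mapsto u_{h(i)}$. Hence $E$ commutes with {\em translation}, which adds the same indeterminate $s$ to every variable. We call a polynomial {\em invariant} if translation fixes it.

A homogeneous multilinear polynomial of degree $e$ vanishes at every vector with fewer than $e$ nonzero coordinates. This has the following consequence.

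\begin{lemma}\label{half}
A nonzero invariant homogeneous multilinear polynomial $g$ of degree $e$ involves at least $2e$ variables.
\end{lemma}

\begin{proof}
Let $A$ be the set of variables of a monomial of $g$. Then $g(-\mathbf 1_{A^c})=g(\mathbf 1_A)\ne0$, so $|A^c|\ge e$.
\end{proof}

Let $A^j$ be the space of all invariant polynomials in $w_0,\ldots,w_j$ over $\F_p$. Let $\delta:A^j\to A^{j+1}$ be the alternating sum of the maps that omit one variable. This complex computes the cohomology of the additive group. We write $H^t_m$ for the part of its $t$th cohomology that has polynomial degree $m$. The cohomology ring is known~\cite{CPSK}, \cite[I.4.27]{Jan}. For $p=2$ it is a polynomial ring on classes $\lambda_q\in H^1_q$, one for each $q=1,p,p^2,\ldots$. For odd $p$ it is an exterior algebra on such classes, tensored with a polynomial ring on classes $\xi_q\in H^2_q$, for $q=p,p^2,\ldots$.

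\subsection{Sums of powers of one prime}

\begin{proposition}\label{coh}
If $H^t_n\ne0$, then $R(n)\ge2n-t$.
\end{proposition}

\begin{proof}
For a set $X$ of variables, let $\Omega(X)$ be the complex of multilinear differential forms. It is spanned by the forms $\prod_{i\in P}z_i\bigwedge_{i\in S}dz_i$, with $P$ and $S$ disjoint. It is a tensor product of one-variable complexes, so its only cohomology is $\F_p$ in degree $0$.

Let $D^{j,l}(X)$ consist of the elements of $\F_p[w_0,\ldots,w_j]\otimes\Omega^l(X)$ that are invariant under simultaneous translation of all the variables. We allow $j=-1$, which gives the invariant forms. The two differentials are $\delta$, acting on the $w$'s, and $d$, acting on the $z$'s. Both preserve the {\em weight}, in which every $w$, $z$ and $dz$ counts $1$. We work in weight $n$. Let $D(X)$ be the total complex of the terms with $j\ge0$.

For $j\ge0$, setting $w_0=0$ identifies $D^{j,\bullet}(X)$ with $\F_p[w_1,\ldots,w_j]\otimes\Omega(X)$. So it is a resolution of $A^j$, and the inclusion $A\to D(X)$ is an isomorphism on cohomology.

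If $X$ is infinite, the complexes $D^{\bullet,l}(X)$, starting from $j=-1$, are exact. Indeed, suppose that $F\in D^{j,l}(X)$, $j\geq0$, and $\delta F=0$. Choose a power $P>n$ of $p$, and a set $Y$ of $P-1$ variables that do not occur in $F$. Let $e_r$ denote the elementary symmetric polynomial of degree $r$. The binomial coefficients $\binom{P-1}r$ are nonzero modulo $p$, so we may define a linear map $W$ by
\[
W(w^r)=e_r(Y)\Big/\binom{P-1}{r}\qquad(r<P).
\]
It commutes with translation, because $\binom{P-1}r\binom ri=\binom{P-1}i\binom{P-1-i}{r-i}$. Apply $W$ to the first variable of $F(w,w_0,\ldots,w_{j-1})$. The result $F'$ lies in $D^{j-1,l}(X)$, and $\delta F=0$ gives $\delta F'=F$.

Now let $\alpha\in A^t$ represent a nonzero class of weight $n$. By this exactness, $\alpha$ is cohomologous in $D(X)$ to an invariant $t$-form $\omega$. Only finitely many variables take part, and we regard them as identifiers.

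Take the design of a protocol with $M$ names. Its map $E$ extends to forms by the same substitutions. It gives a chain map to $D(u_1,\ldots,u_M)$ that is the identity on $A$, since the mass is $1$. Hence $E\omega$ is cohomologous to $\alpha$, and $E\omega\ne0$. Each coefficient of $E\omega$ is an invariant multilinear polynomial of degree $n-t$ in $M-t$ variables. By Lemma~\ref{half}, $M-t\ge2(n-t)$.
\end{proof}

The product $\lambda_{q_1}\cdots\lambda_{q_t}$ is nonzero when the $q_i$ are distinct. So $2n-3$ names do not suffice if $n$ is a prime power or a sum of two distinct powers of $p$. This includes $n=q+1$.

\subsection{Two extra processes}

It remains to treat $n=q+2$ and $n=q+3$, where $q$ is a power of $p$. Suppose that there is a protocol with $M=2n-3$ names. For a set $G$ of $2q-1$ identifiers, put $F=e_q(z_i:i\in G)$. By Lucas' theorem, translation takes $F$ to $F+s^q$.

Let $x$ be a view of a process $i\notin G$, with name $a$. Let $E$ be the map of $b^x$, regarded as a design of degree $n-1$ on the $2n-4$ names other than $a$. Let $A$ be a set of $n-2$ of those names, and evaluate all polynomials at $u=\mathbf 1_A$. Both $u$ and its translate by $-1$ have only $n-2$ nonzero coordinates. So for every set $J$ of $n-1-q$ identifiers outside $G\cup\{i\}$,
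\begin{equation}\label{rel}
E\Big(F\prod_{j\in J}z_j\Big)=0\qquad\text{and}\qquad E\Big((F-1)\prod_{j\in J}(z_j-1)\Big)=0.
\end{equation}

\begin{proposition}
There is no such protocol for $n=q+2$.
\end{proposition}

\begin{proof}
Here $J=\{j\}$, and (\ref{rel}) gives $E(z_j)=E(1-F)$. The executions on $\{i,j\}$ form a path. Let $x$ be an inner vertex of this path that belongs to $i$. Its carrier contains $j$, so $E(1-F)=0$. On the other hand $E(z_j)=\pm(u_b-u_{b'})$, where $b$ and $b'$ are the names of the two neighbors of $x$. If $b\ne b'$, we get a contradiction by choosing $A$ to contain $b$ and not $b'$.

The same argument applies to the inner vertices that belong to $j$. So all executions on the path have the same outcome. It follows that $i$ and $j$ take different names when they run alone. This holds for all $i\ne j$, which is impossible for $N>M$.
\end{proof}

\subsection{Three extra processes}

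\begin{proposition}
There is no such protocol for $n=q+3$.
\end{proposition}

\begin{proof}
Choose five identifiers outside $G$. Form the chessboard complex $C_{3,5}$ whose vertices are pairs of an {\em index} in $\{1,2,3\}$ and one of these identifiers. Subdivide each triangle into the executions on its three identifiers, and call the result $K$. It is simply connected, by (\ref{conn}).

Each vertex of $K$ has an index, a view and a name. Recording the index and the name gives a simplicial map $\pi:K\to C_{3,M}$. The group $\Z/3$ acts on both complexes by rotating the indices, and $\pi$ is equivariant. The action on the faces of $C_{3,M}$ is free.

Let $A$ be a set of $q+1$ names. For a vertex $y$ of $K$, let $\chi(y)$ be $1$ if its name is in $A$, and $0$ otherwise.

\medskip\noindent{\bf Step 1: the links.} {\em If $\chi(x)=0$, then every closed walk $y_1,\ldots,y_{2l}$ in the link of $x$ satisfies}
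\begin{equation}\label{walk}
\sum_{r}(-1)^r\chi(y_r)\chi(y_{r+1})=0\pmod p.
\end{equation}
Say that $x$ has index $1$ and belongs to process $i$. Orient the edges of its link from index $2$ to index $3$, and give the edge $yy'$ the value $\chi(y)\chi(y')$. We must show that this cochain vanishes on cycles.

The part of the link that comes from a triangle with identifiers $i,j,k$ is a path or a cycle. Adjacent executions have opposite signs. So the signed sum of the edges of this part traverses it in one direction, and the cochain takes the value $E(z_jz_k)$ on it. By (\ref{rel}),
\[
E(z_jz_k)=\theta-\theta_j-\theta_k,\qquad\text{where }\ \theta=E(F-1),\quad\theta_j=E(z_j(F-1)).
\]
There are three cases, according to the carrier of $x$.
\begin{itemize}
\item The carrier is $\{i,j,k\}$. The link is a single cycle, and $\theta=\theta_j=\theta_k=0$.
\item The carrier is $\{i,j\}$. The link consists of one path for each $k$. These paths have the same ends and the same direction. Since $\theta=\theta_k=0$, they all have the value $-\theta_j$.
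\item The carrier is $\{i\}$. The link is a subdivision of $C_{2,4}$. The path from $(2,j)$ to $(3,k)$ has the value $(\theta-\theta_k)-\theta_j$, which is a coboundary.
\end{itemize}
This proves (\ref{walk}).

\medskip\noindent{\bf Step 2: a potential.} Let $T$ be a triangle of $K$. Write $\chi_1,\chi_2,\chi_3$ for the values of $\chi$ at its vertices, and $e_{12},e_{13},e_{23}$ for its edges, according to the indices. Put
\[
\psi(T,e_{12})=(\chi_1-1)\chi_2\chi_3,\qquad\psi(T,e_{23})=\chi_1\chi_3,\qquad\psi(T,e_{13})=0.
\]
This is a cochain on the incidence graph of the edges and triangles of $K$. The link of each vertex, once subdivided, lies in this graph. When a walk crosses $T$ in the link of a vertex of index $1$, $2$ or $3$, it picks up, with a sign that depends on its direction,
\[
(\chi_1-1)\chi_2\chi_3,\qquad(\chi_2-1)\chi_1\chi_3-\chi_2\chi_3,\qquad\text{or}\qquad\chi_1\chi_3,
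\]
respectively. The last term of the second expression depends only on the edge $e_{23}$, and the third expression depends only on $e_{13}$. These terms cancel along a closed walk. The other terms are zero if the central vertex has $\chi=1$, and sum to zero by (\ref{walk}) if it has $\chi=0$.

So $\psi$ vanishes on all cycles in links. Such cycles generate the first homology of the incidence graph, because $H_1(K)=0$. Hence there is a function $\Phi_A$ on the edges and triangles, with values in $\F_p$, such that $\Phi_A(T)-\Phi_A(e)=\psi(T,e)$.

\medskip\noindent{\bf Step 3: folding.} We now fold $K$, in the manner of Stallings~\cite{Sta}. Whenever two triangles share an edge and have the same image under $\pi$, we identify them, together with their corresponding edges and vertices. We continue until no such pair is left. The resulting finite complex $\bar K$ is the quotient by the least equivalence relation closed under this rule. So it inherits the map $\pi$ and the action of $\Z/3$.

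A fold is surjective on fundamental groups, since two vertices that it identifies are joined by a path whose image backtracks. Hence $\bar K$ is simply connected. As $\psi$ depends only on images under $\pi$, every $\Phi_A$ descends to $\bar K$.

We claim that no vertex link of $\bar K$ has a cycle of length less than $6$. The links are bipartite. A cycle of length $2$ would give two triangles that can still be folded. Suppose that there is a cycle of length $4$ around a vertex with name $a$. By symmetry, we may assume that this vertex has index $1$. Let $b,d,b',d'$ be the names along the cycle. Consecutive names differ, and all four differ from $a$. Also $b\ne b'$ and $d\ne d'$, since no fold is possible.

Choose $A$ to contain $b$ and $d$, and to avoid $a$, $b'$ and $d'$. This can be done because $2\le q+1\le M-3$. The sum of $\psi$ around the cycle is then $\pm1$, which contradicts the existence of $\Phi_A$.

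Make every triangle of $\bar K$ equilateral. By the claim, $\bar K$ satisfies the link condition for nonpositive curvature. Being simply connected, it is contractible~\cite[II.5.6 and II.4.1]{BH}, and its Euler characteristic is $1$. But $\Z/3$ permutes its cells freely, since it does so in $C_{3,M}$. So the Euler characteristic is divisible by $3$, a contradiction.
\end{proof}

This completes the proof of Theorem~\ref{main}.

\begin{proof}[Proof of Theorem~\ref{exact}]
The upper bound is Theorem~\ref{main}. If $n-1$ is rigid, then $R(n)\ge2(n-1)-2+1$ by Lemma~\ref{trade}. In the other two cases we apply Proposition~\ref{coh} with $t=3$, using the class $\lambda_q\xi_q$ or $\lambda_{q_1}\lambda_{q_2}\lambda_{q_3}$. Note that if $n=2q$ is not rigid, then $p$ is odd.

By Dirichlet's theorem there are infinitely many primes $q$ such that $15\mid 2q-1$, $13\mid q-1$ and $77\mid 2q-3$. For these, none of $2q,\ldots,2q-3$ is a prime power. If $2q$ were a sum of two distinct powers of a prime, then $2q-1$ would be a prime power or $q-1$ would be a power of $2$. Neither holds, so $2q$ is not rigid.
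\end{proof}

\section{Discussion and Open Problems}

The main open problem is to find $R(n)$ exactly for every $n$. The first value that we do not know is $R(78)$, which is $152$ or $153$. Our construction relies on the fact that, with $2n-3$ names, only $O_I$ and the links of its vertices fail to be highly connected. With fewer names the links of edges fail as well, and isolated special points no longer suffice.

Designs alone do not characterize solvability. If we drop locality, the averaging in Lemma~\ref{teams} works for any three teams. It yields an integer design of mass $1$ with $2n-3$ names whenever the digit sum of $n$ is at least $3$ in every prime base. This holds for $n=15$, where we have shown that no protocol exists. It would be interesting to know how large the gap between designs and protocols can be. A natural test is $n=q+r$, with $r$ fixed and $q$ large.

Finally, we do not know how many rounds the protocols of Theorem~\ref{main} require. For $2n-2$ names the corresponding question has been studied in~\cite{ACHP,Koz}. An explicit protocol for $57$ processes with $111$ names would be a good first step.

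\begin{thebibliography}{99}\small
\bibitem{MC} Y. Afek, Y. Babichenko, U. Feige, E. Gafni, N. Linial and B. Sudakov, Musical chairs, {\em SIAM J. Discrete Math.} 28 (2014).
\bibitem{ABDPR} H. Attiya, A. Bar-Noy, D. Dolev, D. Peleg and R. Reischuk, Renaming in an asynchronous environment, {\em J. ACM} 37 (1990).
\bibitem{ACHP} H. Attiya, A. Casta\~neda, M. Herlihy and A. Paz, Bounds on the step and namespace complexity of renaming, {\em SIAM J. Comput.} 48 (2019).
\bibitem{AP} H. Attiya and A. Paz, Counting-based impossibility proofs for set agreement and renaming, {\em J. Parallel Distrib. Comput.} 87 (2016).
\bibitem{AW} H. Attiya and J. Welch, {\em Distributed Computing}, 2nd ed., Wiley, 2004.
\bibitem{BLVZ} A. Bj\"orner, L. Lov\'asz, S. Vre\'cica and R. \v Zivaljevi\'c, Chessboard complexes and matching complexes, {\em J. London Math. Soc.} 49 (1994).
\bibitem{BG93} E. Borowsky and E. Gafni, Immediate atomic snapshots and fast renaming, {\em PODC} 1993.
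\bibitem{BG97} E. Borowsky and E. Gafni, A simple algorithmically reasoned characterization of wait-free computations, {\em PODC} 1997.
\bibitem{BH} M. Bridson and A. Haefliger, {\em Metric Spaces of Non-Positive Curvature}, Springer, 1999.
\bibitem{Buss} S. Buss, Lower bounds on Nullstellensatz proofs via designs, in {\em Proof Complexity and Feasible Arithmetics}, AMS, 1998.
\bibitem{CHR} A. Casta\~neda, M. Herlihy and S. Rajsbaum, An equivariance theorem with applications to renaming, arXiv:1102.4946.
\bibitem{CR1} A. Casta\~neda and S. Rajsbaum, New combinatorial topology bounds for renaming: the lower bound, {\em Distrib. Comput.} 22 (2010).
\bibitem{CR2} A. Casta\~neda and S. Rajsbaum, New combinatorial topology bounds for renaming: the upper bound, {\em J. ACM} 59 (2012).
\bibitem{CPSK} E. Cline, B. Parshall, L. Scott and W. van der Kallen, Rational and generic cohomology, {\em Invent. Math.} 39 (1977).
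\bibitem{DEP} C. De Concini, D. Eisenbud and C. Procesi, Young diagrams and determinantal varieties, {\em Invent. Math.} 56 (1980).
\bibitem{Don} S. Donkin, On tilting modules for algebraic groups, {\em Math. Z.} 212 (1993).
\bibitem{Erd} K. Erdmann, Symmetric groups and quasi-hereditary algebras, in {\em Finite Dimensional Algebras and Related Topics}, Kluwer, 1994.
\bibitem{Hat} A. Hatcher, {\em Algebraic Topology}, Cambridge University Press, 2002.
\bibitem{HS} M. Herlihy and N. Shavit, The topological structure of asynchronous computability, {\em J. ACM} 46 (1999).
\bibitem{Jan} J. C. Jantzen, {\em Representations of Algebraic Groups}, 2nd ed., AMS, 2003.
\bibitem{Koz} D. Kozlov, Structure theory of flip graphs with applications to weak symmetry breaking, arXiv:1511.00457.
\bibitem{Oz} M. \"Ozaydin, Equivariant maps for the symmetric group, preprint, 1987.
\bibitem{SW} J. Shareshian and M. Wachs, Torsion in the matching complex and chessboard complex, {\em Adv. Math.} 212 (2007).
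\bibitem{Sta} J. Stallings, Topology of finite graphs, {\em Invent. Math.} 71 (1983).
\bibitem{TW} D. Tubbenhauer and P. Wedrich, Quivers for $SL_2$ tilting modules, arXiv:1907.11560.
\end{thebibliography}

\end{document}
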